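\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Pp}{\mathcal{P}_p}
\newcommand{\dt}{{\Delta t}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Hp}{{\bf (H)}}
\newcommand{\riquadro}[2]{\par\medskip\noindent\fbox{\begin{minipage}{0.96\textwidth}\begin{center}#1\end{center}#2\end{minipage}}\par\medskip}

\begin{document}

\title{Transport equation with nonlocal velocity in Wasserstein spaces:\\ sharp convergence rates for the Eulerian scheme}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
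\noindent We consider a transport equation whose velocity depends on the transported measure, and the Eulerian push-forward scheme analysed by Piccoli and Rossi. We prove that the scheme converges in every Wasserstein distance $W_p$, $1\le p<\infty$, with no relation between the time step $\dt$ and the mesh size $h$, and on arbitrary regular meshes.

\noindent Let $\sigma=\min\{\sqrt h,h/\sqrt{\dt}\}$. On Cartesian grids, the worst-case error has exact order $\dt+\sigma$. On regular meshes, it is at most of order $\dt+\sigma\sqrt{\log(1/h)}$, and the logarithm disappears for bounded densities. We show that the logarithm is necessary in dimension $n\ge3$, and in dimension two for large time steps.

\noindent The same arguments give the worst-case maximum norm error of the upwind scheme for Lipschitz data on regular meshes in dimension $n\ge3$. It has order $\sqrt{h\log(1/h)}$, so that an $O(\sqrt h)$ estimate is false.
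\end{abstract}

\vspace{.5cm}

Many models of crowds describe the population by a probability measure $\mu_t$ on $\R^n$ that solves
\begin{equation}\label{e-cauchy}
\begin{cases}
\partial_t\mu+\nabla\cdot(v[\mu]\,\mu)=0,\\
\mu_{|t=0}=\mu_0 .
\end{cases}
\end{equation}
Piccoli and Tosin \cite{PT} proposed to compute $\mu$ as follows: translate each cell of a mesh with the velocity of its center for a time $\dt$, average the result on the mesh, and repeat. This is the Eulerian scheme. Our aim is to find its rate of convergence.

We fix $p\in[1,\infty)$ and denote by $\Pp$ the space of probability measures on $\R^n$ with finite $p$-th moment, endowed with the Wasserstein distance $W_p$. We use the hypotheses of Piccoli and Rossi \cite{PR}, without their requirement that $v[\mu]$ be $C^1$.

\riquadro{\Hp}{There exist constants $L,M,K$ such that, for all $\mu,\nu\in\Pp$ and $x,y\in\R^n$,
\begin{itemize}
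\item $|v[\mu](x)-v[\mu](y)|\le L|x-y|$ and $|v[\mu](x)|\le M$;
\item $|v[\mu](x)-v[\nu](x)|\le K\,W_p(\mu,\nu)$.
\end{itemize}}

On a Cartesian grid of side $h$, it is proved in \cite{PR} that a Lagrangian scheme has error $O(\dt+h)$. The Eulerian scheme is shown there to converge in $W_1$ if $\dt\to0$ and $h/\dt\to0$, a condition that also appears in \cite{TF}. For $p>1$, the condition of \cite{PR} is $h\,2^{(1-1/p)T/\dt}\to0$, where $T$ is the final time. Whether such restrictions are needed is left open.

More is known for upwind schemes. Under a CFL condition, Delarue, Lagouti\`ere and Vauchelet proved order $1/2$ in Wasserstein distance for measure solutions, for linear equations in \cite{DLV1} and for the aggregation equation in \cite{DLV2}. They treat Cartesian grids, and a different, semi-Lagrangian, scheme on simplicial meshes. On general meshes, order $1/2$ holds in $L^1$ for $BV$ data \cite{MV,DL}, and in a logarithmic transport distance for the implicit scheme with $L^q$ data \cite{SS}. The maximum norm estimate for Lipschitz data is dual to a $W_1$ estimate for measure data. For it, Merlet \cite{Me} and Delarue and Lagouti\`ere \cite{DL} obtained $O(h^{1/2-\eps})$ for every $\eps>0$, and the exact order is stated as unknown in \cite{DL}.

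We show that the Eulerian scheme converges whenever $\dt,h\to0$, on any regular family of meshes. The rate is expressed in terms of
$$\sigma:=\min\Big\{\sqrt h,\ \frac h{\sqrt{\dt}}\Big\}.$$
On Cartesian grids and on interval meshes of the line, the error is $O(\dt+\sigma)$ for all $\mu_0\in\Pp$ (Theorem \ref{t-cart}), and this is optimal. One could expect the same estimate on all regular meshes. This is true for bounded densities (Theorem \ref{t-main}), but false in general. For $n\ge3$, the worst error over regular meshes and over initial densities bounded by $A\le\infty$ has exact order
\begin{equation}\label{e-rate}
\dt+\sigma\sqrt{\log\min\{A,1/h\}},
\end{equation}
for every $p$ and every relation between $\dt$ and $h$ (Theorem \ref{t-sharp}). In particular, the best time step is $\dt\approx h^{2/3}$, and it gives order $2/3$ up to logarithms. We also answer the question of \cite{DL} for $n\ge3$: the maximum norm error of the upwind scheme has worst-case order $\sqrt{h\log(1/h)}$ (Theorem \ref{t-upwind}).

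Several ideas of the proofs come from earlier works. The interpretation of a scheme as a Markov chain, and the use of time reversal on general meshes, are due to \cite{DL}. The forward martingale argument for Cartesian grids is that of \cite{DLV1}. The splitting into a forward and a backward martingale goes back to Lyons and Zheng \cite{LZ}, and our logarithm has the same origin as the one given by the Varopoulos--Carne bound \cite{Va,Ca}. The mesh that attains it is inspired by the graphs of Barlow and Perkins \cite{BP}, on which a simple random walk covers a distance $\sqrt{m\log m}$ in $m$ steps. No result of these papers is used in the proofs.

\begin{remark}
One case is not settled. For $n=2$, we prove that \eqref{e-rate} is the exact order when $\dt\ge h^{1-\eps}$. For smaller time steps, and for the upwind scheme in the plane, we do not know whether the logarithm is needed. Moreover, our lower bounds are worst-case asymptotic statements, with very small constants.
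\end{remark}

The paper is organized as follows. Section \ref{s-setting} defines the meshes and the scheme. Section \ref{s-chains} contains two estimates for Markov chains on a mesh. We use them in Section \ref{s-conv} to bound the error from above. Section \ref{s-lower} gives the matching lower bounds, and Section \ref{s-upwind} deals with the upwind scheme. In Section \ref{s-osl} we show that convergence is lost if the velocity is only one-sided Lipschitz.

\section{Transport equation and Eulerian scheme}\label{s-setting}

Let $\mu_0\in\Pp$ and $T>0$. The solution of \eqref{e-cauchy} is the curve $\mu\in C([0,T],\Pp)$ such that $\mu_t=\Phi^\mu_t\#\mu_0$, where $\Phi^\mu_t$ is the flow of the field $v[\mu_t]$. It exists and is unique. Indeed, Gronwall's lemma gives
$$|\Phi_t^\mu(x)-\Phi_t^\nu(x)|\le Ke^{LT}\int_0^tW_p(\mu_s,\nu_s)\,ds,$$
so that an iterate of the map $\mu\mapsto(\Phi^\mu_t\#\mu_0)_t$ is a contraction. For absolutely continuous data with compact support, this is the solution of \cite{PR}.

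Let $0<h\le1/2$ and $\kappa\ge1$, and write $|\cdot|$ for the Lebesgue measure. A \emph{$\kappa$-regular mesh of size $h$} is a countable partition of $\R^n$ into nonempty Borel sets $Q$, called cells, such that
\begin{equation}\label{e-reg}
\operatorname{diam}Q\le\kappa h,\qquad \big|\{x:\operatorname{dist}(x,\partial Q)\le r\}\big|\le\kappa\,\frac rh\,|Q|\quad\text{for }0<r\le h.
\end{equation}
This covers Cartesian grids and, more generally, meshes of convex cells whose diameter and inradius are comparable to $h$. Taking $r=h$, we see that $|Q|\ge ch^n$.

Here and below, the positive constants $c,C$ and those implied by $O(\cdot)$ depend only on $n,p,\kappa,L,M,K,T$. Constants $C_R$ may also depend on a radius $R$.

We denote the barycenter of $Q$ by $c_Q$, and the average of a measure on the mesh by
$$\mathcal M[\nu]:=\sum_Q\nu(Q)\frac{\chi_Q}{|Q|}\,dx.$$
On a Cartesian grid, the following is Scheme 5 of \cite{PR}.

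\riquadro{\textsc{EULERIAN SCHEME}}{
{\bf INITIALIZATION:} Choose a mesh and a time step $\dt=T/N\le1$. Set $t_j:=j\dt$ and $\mu_0^E:=\mathcal M[\mu_0]$.

\medskip
{\bf STEP $j+1$:} Set $v_j:=v[\mu_j^E]$ and $F_j(x):=x+\dt\,v_j(c_Q)$ for $x\in Q$. Define
$$\mu^E_{j+1}:=\mathcal M[F_j\#\mu^E_j].$$

{\bf STOP:} after $N$ steps.}

The error is $d(\mu,\mu^E):=\max_{0\le j\le N}W_p(\mu_{t_j},\mu_j^E)$. We set
$$\tau:=\max\{\dt,h\},\qquad\theta:=\frac\dt\tau=\min\Big\{1,\frac\dt h\Big\},$$
so that $\sigma=h/\sqrt\tau$. We often use the relations
\begin{equation}\label{e-param}
h\le\sigma,\quad \dt\le\theta,\quad h^2\theta=\sigma^2\dt,\quad\theta(\dt+h)\le2\dt,\quad h^{2/3}\le\dt+\sigma.
\end{equation}
For the last one, observe that $\dt\le h^{2/3}$ implies $\sigma\ge h^{2/3}$.

\section{Markov chains on a mesh}\label{s-chains}

In this section we fix a regular mesh and a further constant $C_0$, on which all constants may depend. We are given:
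\begin{itemize}
\item points $x_Q$ such that $|x_Q-x|\le C_0h$ for all $x\in Q$;
\item vector fields $v_0,\dots,v_{N-1}$ bounded by $M$;
\item a Markov chain $(Q_j)_{0\le j\le N}$ on the cells, with transition probabilities $P_j(Q,Q')$.
\end{itemize}
We write $\|\cdot\|_p$ for the $L^p$ norm of a random variable, and define
$$X_j:=x_{Q_j},\qquad S_j:=X_j-X_0-\dt\sum_{i<j}v_i(X_i).$$

\subsection{Distance from the characteristics}

We first show that the error is controlled by $S_j$.

\begin{proposition}\label{p-stab}
Let $v$ satisfy \Hp\ and let $\mu$ solve \eqref{e-cauchy}. Let $Z_0$ have law $\mu_0$, set $Z_t:=\Phi_t^\mu(Z_0)$, and start the chain from the cell containing $Z_0$. Assume that $v_j=v[\nu_j]$, where $\nu_j:=\sum_Q\P(Q_j=Q)\chi_Q/|Q|\,dx$. Then, for all $j$,
$$W_p(\nu_j,\mu_{t_j})+\|X_j-Z_{t_j}\|_p\le C\Big(\dt+h+\max_i\|S_i\|_p\Big).$$
\end{proposition}

\begin{proof}
Set $e_j:=\|X_j-Z_{t_j}\|_p$. Then $e_0\le C_0h$ and $W_p(\nu_j,\mu_{t_j})\le e_j+C_0h$. For $s\in[t_i,t_{i+1}]$ we have $|Z_s-Z_{t_i}|\le M\dt$, hence \Hp\ gives
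$$\|v_i(X_i)-v[\mu_s](Z_s)\|_p\le(L+K)(e_i+M\dt)+KC_0h.$$
Since $X_j-Z_{t_j}=X_0-Z_0+S_j+\sum_{i<j}\int_{t_i}^{t_{i+1}}\big(v_i(X_i)-v[\mu_s](Z_s)\big)ds$, we get
$$e_j\le C(\dt+h)+\|S_j\|_p+(L+K)\dt\sum_{i<j}e_i.$$
The discrete Gronwall lemma concludes the proof.
\end{proof}

\subsection{Size of the fluctuations}

On a general mesh the increments of $S_j$ are not centered. We write each of them as the difference of two terms. The first is almost centered along the rows of $P_j$, and the second along its columns, weighted by volume. More precisely, we consider the following conditions, for all $j,Q,Q'$.
\begin{itemize}
\item[(A1)] $1-P_j(Q,Q)\le C_0\theta$. Moreover, whenever $P_j(Q,Q')>0$,
$$x_{Q'}-x_Q-\dt\,v_j(x_Q)=a_j(Q,Q')-b_j(Q,Q')\quad\text{with}\quad|a_j|,|b_j|\le C_0h.$$
\item[(A2)] $\big|\sum_{Q'}P_j(Q,Q')a_j(Q,Q')\big|\le C_0h\dt$.
\item[(A3)] $\sum_Q|Q|P_j(Q,Q')\le(1+C_0\dt)|Q'|$ and $\big|\sum_Q|Q|P_j(Q,Q')b_j(Q,Q')\big|\le C_0h\dt|Q'|$.
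\end{itemize}

\begin{proposition}\label{p-fluct}
Assume {\rm(A1)} and {\rm(A2)}. The following estimates hold for all $j$.
\begin{itemize}
\item[(i)] If all the $b_i$ vanish, then $\|S_j\|_p\le C\sigma$ for any initial law.
\item[(ii)] Assume {\rm(A3)}. Let $\P(Q_0=Q)=\rho(Q)|Q|$, where $\rho$ vanishes on the cells that do not meet a ball $B(x_*,R)$. Set $\Lambda:=1+\log_+\rho(Q_0)$. Then $\|S_j\|_p\le C_R\big(\dt+\sigma\|\Lambda^{1/2}\|_p\big)$.
\item[(iii)] Assume {\rm(A3)}. Then $\|S_j\|_p\le C\big(\dt+\sigma\sqrt{\log(1/h)}\big)$ for any initial law.
\end{itemize}
\end{proposition}

\begin{proof}
Write $S_j=S^a_j-S^b_j$, where $S^a_j:=\sum_{i<j}a_i(Q_i,Q_{i+1})$ and $S^b_j:=\sum_{i<j}b_i(Q_i,Q_{i+1})$. For $u\ge1$ define
$$g(u):=\sigma\sqrt u+hu,\qquad s:=\min\{\sqrt u/\sigma,\,1/h\},$$
so that $s^2\sigma^2\le u\le s\,g(u)$.

\medskip\noindent\emph{Forward term.} The off-diagonal terms in (A2) have total absolute value at most $Ch\theta$, by (A1). By (A2), the same is then true of the diagonal term. Hence
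$$\sum_{Q'}P_i|a_i|^2\le C_0h\sum_{Q'}P_i|a_i|\le Ch^2\theta=C\sigma^2\dt.$$
Let $\lambda\in\R^n$ with $|\lambda|\le1/h$. Since $e^z\le1+z+Cz^2$ for $|z|\le C_0$, we have
$$\sum_{Q'}P_i\,e^{\lambda\cdot a_i}\le\exp\big(C\dt(1+|\lambda|^2\sigma^2)\big).$$
By the Markov property, $\E\, e^{\lambda\cdot S_j^a}\le\exp(C(1+|\lambda|^2\sigma^2))$. We apply Markov's inequality with $\lambda=\pm se_1,\dots,\pm se_n$. For a sufficiently large $C_1$, this gives
\begin{equation}\label{e-taila}
\P\big(|S_j^a|>C_1g(u)\big)\le2n\,e^{C(1+u)-C_1u/\sqrt n}\le Ce^{-u}.
\end{equation}
Integrating this tail and using $h\le\sigma$, we obtain (i).

\medskip\noindent\emph{Backward term.} By (A1) and (A3),
$$\sum_{Q\ne Q'}|Q|P_i(Q,Q')\le\big(1+C_0\dt-P_i(Q',Q')\big)|Q'|\le C\theta|Q'|.$$
The argument above therefore applies to columns. It gives $\sum_Q|Q|P_i|b_i|^2\le C\sigma^2\dt|Q'|$ and, for $|\lambda|\le1/h$,
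$$\sum_Q|Q|P_i(Q,Q')e^{\lambda\cdot b_i(Q,Q')}\le|Q'|\exp\big(C\dt(1+|\lambda|^2\sigma^2)\big).$$
We use this inequality to sum over $Q_0$, then over $Q_1$, and so on up to $Q_{j-1}$. Since $\rho(Q_0)e^{-\Lambda}\le1$, we find
\begin{align}
\E\,e^{\lambda\cdot S_j^b-\Lambda-|X_j-x_*|}
&\le\sum_{Q_0,\dots,Q_j}|Q_0|\Big(\prod_{i<j}P_i(Q_i,Q_{i+1})e^{\lambda\cdot b_i(Q_i,Q_{i+1})}\Big)e^{-|x_{Q_j}-x_*|}\nonumber\\
&\le e^{C(1+|\lambda|^2\sigma^2)}\sum_Q|Q|e^{-|x_Q-x_*|}\le Ce^{C|\lambda|^2\sigma^2}.\label{e-back}
\end{align}
At each step the chain changes cell with conditional probability at most $C_0\theta$, and then $X_i$ moves by at most $C(\dt+h)$. By \eqref{e-param}, $\E[e^{|X_{i+1}-X_i|}\mid Q_i]\le1+C\dt$. Thus $\E\,e^{|X_j-x_*|}\le C_R$.

We now apply Markov's inequality to \eqref{e-back}, with the same $\lambda$ as before, on the event $\{\Lambda\le u,\ |X_j-x_*|\le u\}$. For a sufficiently large $C_1$,
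$$\P\big(|S_j^b|>C_1g(u)\big)\le\P(\Lambda>u)+C_Re^{-u}+Ce^{(2+C)u-C_1u/\sqrt n}\le\P(\Lambda>u)+C_Re^{-u}.$$

\medskip\noindent\emph{Conclusion.} Define $U\ge0$ by $|S_j|=2C_1g(U)$. The two tail estimates give $\P(U>u)\le\P(\Lambda>u)+C_Re^{-u}$ for $u\ge1$. Since $\Lambda\ge1$, we get $\E U^q\le C_R\E\Lambda^q$ for $q=p/2$ and $q=p$. Hence
$$\|S_j\|_p\le C_R\big(\sigma\|\Lambda^{1/2}\|_p+h\|\Lambda\|_p\big).$$
We always have $\rho(Q)\le1/|Q|\le Ch^{-n}$, so that $\Lambda\le C\log(1/h)$. Then $h\Lambda\le Ch^{2/3}\le C(\dt+\sigma)$, and (ii) follows. To prove (iii), condition on $Q_0$ and apply (ii) with $R=1$ and $x_*\in Q_0$.
\end{proof}

\section{Convergence of the Eulerian scheme}\label{s-conv}

The Eulerian scheme defines a chain as in Section \ref{s-chains}, with
$$x_Q:=c_Q,\qquad v_j:=v[\mu^E_j],\qquad P_j(Q,Q'):=\frac{|\{x\in Q:F_j(x)\in Q'\}|}{|Q|}.$$
If $\P(Q_0=Q)=\mu_0(Q)$, then $\nu_j=\mu_j^E$ for all $j$, and Proposition \ref{p-stab} applies. It remains to estimate $S_j$. When we condition on $Q_0$, the fields $v_j$ are kept unchanged.

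Each increment of $S_j$ is at most $2\kappa h$. If $\kappa L\dt>1/2$, then $N\le C$ and $|S_j|\le Ch$, so that the two theorems of this section hold. In the proofs, we thus assume $\kappa L\dt\le1/2$. Then $\Psi_j(x):=x+\dt\,v_j(x)$ is a bi-Lipschitz bijection of $\R^n$ with Jacobian $1+O(\dt)$, and
\begin{equation}\label{e-r}
|F_j-\Psi_j|\le r:=\kappa L\dt\,h\le h.
\end{equation}

\subsection{Regular meshes}

\begin{theorem}\label{t-main}
Let $v$ satisfy \Hp, let $\mu$ solve \eqref{e-cauchy}, and let $\mu^E$ be computed by the Eulerian scheme on a $\kappa$-regular mesh of size $h$, with any time step $\dt$.
\begin{itemize}
\item[(a)] For every $\mu_0\in\Pp$,
$$d(\mu,\mu^E)\le C\big(\dt+\sigma\sqrt{\log(1/h)}\big).$$
In particular, the scheme converges whenever $\dt,h\to0$.
\item[(b)] If $\mu_0$ has a density $\rho_0$ supported in a ball of radius $R$, then
$$d(\mu,\mu^E)\le C_R\bigg(\dt+\sigma\Big(\int\rho_0\,(1+\log_+\rho_0)^{p/2}dx\Big)^{1/p}\bigg).$$
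\end{itemize}
\end{theorem}

\begin{proof}
We verify (A1)--(A3). If $P_j(Q,Q')>0$, let $y$ be the barycenter of $\{x\in Q:F_j(x)\in Q'\}$, and set
$$a_j(Q,Q'):=y-c_Q,\qquad b_j(Q,Q'):=y+\dt\,v_j(c_Q)-c_{Q'}.$$
The identity in (A1) holds, and $|a_j|,|b_j|\le\kappa h$. A point that leaves $Q$ is within distance $M\dt$ of $\partial Q$. By \eqref{e-reg}, $1-P_j(Q,Q)\le\min\{1,\kappa M\dt/h\}\le C\theta$. This proves (A1). The sum in (A2) vanishes, because $c_Q$ is the barycenter of $Q$.

To prove (A3), fix $Q'$ and an affine function $\phi$, and set $f:=\phi\chi_{Q'}$. If exactly one of the points $F_j(x),\Psi_j(x)$ lies in $Q'$, then $\Psi_j(x)$ is within distance $r$ of $\partial Q'$. Thus \eqref{e-reg}, \eqref{e-r} and the change of variables $\Psi_j$ give
$$\int|f\circ F_j-f\circ\Psi_j|\,dx\le C\Big(r\operatorname{Lip}\phi+\frac rh\sup_{Q'}|\phi|\Big)|Q'|.$$
Moreover, $|\int f\circ\Psi_j-\int f|\le C\dt\int|f|$. Therefore
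$$\Big|\int f\circ F_j\,dx-\int_{Q'}\phi\,dx\Big|\le C\dt\Big(h\operatorname{Lip}\phi+\sup_{Q'}|\phi|\Big)|Q'|.$$
For $\phi=1$, the first integral equals $\sum_Q|Q|P_j(Q,Q')$. For $\phi(x)=x-c_{Q'}$, it equals $\sum_Q|Q|P_j(Q,Q')b_j(Q,Q')$, and the second integral vanishes. This proves (A3).

Now (a) follows from Propositions \ref{p-stab} and \ref{p-fluct}(iii). For (b), the function $z\mapsto z(1+\log_+z)^{p/2}$ is convex on $[0,\infty)$. Jensen's inequality on each cell gives $\E\Lambda^{p/2}\le\int\rho_0(1+\log_+\rho_0)^{p/2}dx$, and we use Proposition \ref{p-fluct}(ii).
\end{proof}

\subsection{Cartesian grids and meshes of the line}

In two cases, no logarithm appears for any initial measure.

\begin{theorem}\label{t-cart}
In the setting of Theorem \ref{t-main}, assume that the mesh is a Cartesian grid of side $h$, or that $n=1$ and the cells are intervals. Then, for every $\mu_0\in\Pp$,
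$$d(\mu,\mu^E)\le C(\dt+\sigma).$$
\end{theorem}

\begin{proof}
By Proposition \ref{p-stab}, it suffices to prove that $\|S_j\|_p\le C\sigma$.

\medskip\noindent\emph{Cartesian grids.} If $\zeta$ is uniform on $[z-\frac12,z+\frac12)$, then the integer nearest to $\zeta$ has mean $z$. Applying this to each coordinate, we get
\begin{equation}\label{e-mean}
\sum_{Q'}P_j(Q,Q')(c_{Q'}-c_Q)=\dt\,v_j(c_Q).
\end{equation}
Hence (A1) and (A2) hold with $b_j=0$, and Proposition \ref{p-fluct}(i) applies.

\medskip\noindent\emph{Intervals.} Condition on $Q_0$, and define $z_0:=X_0$, $z_{j+1}:=\Psi_j(z_j)$. Let $G_j(y)$ be the mass of $(y,\infty)$ for the corresponding measure $\nu_j$. The function $G_j$ is continuous, and affine on each cell. We call nodes the endpoints of the cells. Fix $0<s\le1/h$. We claim that, for a sufficiently large $C_2$ and all nodes $y$,
\begin{equation}\label{e-cdf}
G_j(y)\le e^{\gamma_j-s_j(y-z_j)},\qquad s_j:=\frac s{(1+L\dt)^j},\quad\gamma_j:=\kappa+C_2t_j(1+s^2\sigma^2).
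\end{equation}
This is true for $j=0$, since $G_0(y)=0$ for $y>z_0+\kappa h$.

Assume \eqref{e-cdf} for $j$. Let $y$ be a node and $y':=\Psi_j^{-1}(y-r)$. The averaging does not change the mass on the right of a node, so \eqref{e-r} gives $G_{j+1}(y)\le G_j(y')$. If $y'<z_j$, then $y-z_{j+1}<r$ and the right-hand side of \eqref{e-cdf} for $j+1$ is at least $1$. We thus assume $y'\ge z_j$.

We have $G_j(y')=\E G_j(Y)$, where $Y$ has mean $y'$ and takes values in the two endpoints of the cell containing $y'$. Since $y$ is a node and $|y-y'|\le C\dt$, the variance of $Y$ is at most $Ch\min\{h,\dt\}=C\sigma^2\dt$. Also, $s_j|Y-y'|\le\kappa$. Hence
$$G_j(y')\le\exp\big(\gamma_j-s_j(y'-z_j)+Cs^2\sigma^2\dt\big).$$
Finally, $y-r-z_{j+1}\le(1+L\dt)(y'-z_j)$ and $sr\le\kappa L\dt$. This proves \eqref{e-cdf} for $j+1$.

Choose $s$ as in the proof of Proposition \ref{p-fluct}. Since $X_j$ is within distance $\kappa h$ of the nodes of its cell, \eqref{e-cdf} and its mirror image give $\P(|X_j-z_j|>Cg(u))\le Ce^{-u}$. Thus $\|X_j-z_j\|_p\le C\sigma$. We conclude by writing
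$$S_j=X_j-z_j-\dt\sum_{i<j}\big(v_i(X_i)-v_i(z_i)\big).\qedhere$$
\end{proof}

\section{Optimality of the estimates}\label{s-lower}

In this section we show that the estimates above are sharp. The main point is to build a mesh on which the averaging pushes the mass steadily in one direction.

\subsection{A drift generated by averaging}

To \emph{average} a random point with respect to a partition means to replace it by a point drawn uniformly from the element of the partition that contains it. Consider the two partitions of $\R$
$$\mathcal D_0:=\{[2z,2z+2):z\in\Z\},\qquad\mathcal D_1:=\{[2z+1,2z+3):z\in\Z\}.$$

\begin{lemma}\label{l-walk}
Let $z\in\Z$ and $x:=z+\frac12$. Take a uniform point of $[z,z+1)$ and average it $s\ge1$ times, with respect to $\mathcal D_0,\mathcal D_1,\mathcal D_0,\dots$ Let $U$ be the result.
\begin{itemize}
\item[(i)] We have $|\E U-x|\le\frac12$ and $\E(U-x)^2\le s$. The density of $U$ is unimodal and bounded by $1/(2\sqrt s)$.
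\item[(ii)] Let $\alpha\le z<\beta$ be integers, and replace $\mathcal D_0,\mathcal D_1$ by their traces on $[\alpha,\beta)$. Then the result has the law of $f(U)$, where the folding map $f:\R\to[\alpha,\beta]$ is the identity on $[\alpha,\beta]$ and is invariant under the reflections in $\alpha$ and $\beta$.
\end{itemize}
\end{lemma}

\begin{proof}
After the first averaging, the center of the current interval performs a simple random walk. Thus $U=c+Y+V$, where $c\in\{z,z+1\}$ is fixed, $Y$ is a simple random walk after $s-1$ steps, and $V$ is independent and uniform on $[-1,1]$. Now (i) follows from $\max_m\P(Y=m)\le1/\sqrt s$.

Reflections in integers preserve $\mathcal D_0$ and $\mathcal D_1$, up to endpoints. Hence $f$ maps each interval of $\mathcal D_i$ onto an element of the trace of $\mathcal D_i$, either isometrically or by folding it in two. In both cases the uniform law is mapped to the uniform law. This proves (ii).
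\end{proof}

By a \emph{tiling} we mean a partition into unit lattice squares and dominoes, i.e.\ unions of two such squares with a common side.

\begin{proposition}\label{p-horn}
Let $k\ge128$ and $\ell\ge2^k$ be integers, and let $I:=17k\ell^2$. There exist tilings $\Pi_1,\dots,\Pi_I$ of the rectangle $[0,k\ell)\times[0,2^k)$ with the following property. Take a uniform point of any unit lattice square of $\Omega_0:=[0,\ell)\times[0,2)$, and average it with respect to $\Pi_1,\dots,\Pi_I$ in this order. Then the mean abscissa of the result is at least $\frac3{64}k\ell$.
\end{proposition}

\begin{proof}
Set $\beta:=k\ell$ and consider the domain
$$\Omega:=\bigcup_{m=0}^{k-1}[m\ell,(m+1)\ell)\times[0,2^{m+1}),$$
whose height doubles at each multiple of $\ell$. Outside $\Omega$, all our tilings consist of unit squares, so the point stays in $\Omega$. A \emph{vertical} tiling cuts each unit column of $\Omega$ by the trace of $\mathcal D_0$ or $\mathcal D_1$. A \emph{horizontal} tiling does the same with each unit row. A \emph{stage} consists of $\ell^2$ vertical tilings followed by $16\ell^2$ horizontal ones, with $\mathcal D_0$ and $\mathcal D_1$ alternating. The sequence $\Pi_1,\dots,\Pi_I$ consists of $k$ stages.

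At all times, the point is uniform in its unit square, conditionally on that square. Let $x\in(m\ell,(m+1)\ell)$ be the abscissa of the center of this square at the beginning of a stage, and $x'$ the one at its end. We work conditionally on the initial square of the stage.

\medskip\noindent\emph{Vertical phase.} The column has height $w=2^{m+1}\le\ell$. By Lemma \ref{l-walk}(ii), the point ends in its upper half with probability $\P(U\in H)$, where $H:=[w/2,3w/2]+2w\Z$ and $s=\ell^2$. Up to a null set, $H-w$ is the complement of $H$. The density of $U$ is unimodal and bounded by $1/(2\ell)$, so
$$|2\P(U\in H)-1|=|\P(U\in H)-\P(U+w\in H)|\le\frac w{2\ell}\le\frac12.$$
Thus the point ends in the upper half with probability at least $1/4$.

\medskip\noindent\emph{Horizontal phase.} The point is now in a row $[\alpha,\beta)$ with $\alpha\le x$. If this row is in the upper half of the column, then $\alpha=m\ell>x-\ell$. Let now $U$ be given by Lemma \ref{l-walk} with $s=16\ell^2$, and set $U':=\alpha+|U-\alpha|$. For every row we have $U'\ge U$ and $|U'-x|\le|U-x|$, so that $\E(U'-x)\ge-\frac12$ and $\E(U'-x)^2\le16\ell^2$. The density of $U$ is at most $1/(8\ell)$, hence $\E|U-\alpha|\ge2\ell$. For a row in the upper half, this gives $\E(U'-x)\ge\ell$. Taking the mean over the rows,
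\begin{equation}\label{e-drift}
\E(U'-x)\ge\frac\ell4-\frac12\ge\frac\ell8,\qquad\E(U'-x)^2\le16\ell^2.
\end{equation}

\medskip\noindent\emph{Iteration.} To take into account the reflection in $\beta$, we use the concave function $\phi(u):=u-u^2/(2\beta)$, which is symmetric about $\beta$. The final abscissa has the law of $f(U)=f(U')$. If $U'\le2\beta-\alpha$, then $\phi(f(U'))=\phi(U')$. Otherwise, $\phi(f(U'))\ge\phi(\alpha)>\phi(U')$. Jensen's inequality in the final square and \eqref{e-drift} then give
$$\E\phi(x')\ge\E\phi(U')\ge\phi(x)+\Big(1-\frac x\beta\Big)\frac\ell8-\frac{8\ell^2}\beta.$$
Let $x_i$ be the abscissa of the center of the square after $i$ stages, and $q_i:=\E\phi(x_i)/\ell$. Since $x\le2\phi(x)$ on $[0,\beta]$ and $k\ge128$,
$$q_{i+1}\ge q_i+\frac18-\frac{q_i}{4k}-\frac8k\ge\Big(1-\frac1{4k}\Big)q_i+\frac1{16}.$$
We have $q_0\ge0$, and $(1-\frac1{4k})^i\ge\frac34$ for $i\le k$. Hence $q_k\ge3k/64$. Since $\E x_k\ge\ell q_k$, the proof is complete.
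\end{proof}

\subsection{Worst-case error}

Set $T=L=M=K=1$. Fix $\kappa$ so large that every mesh of boxes with sides in $[h/2,2h]$ is $\kappa$-regular. For $A\le\infty$, let $\mathcal E_A$ be the supremum of $d(\mu,\mu^E)$ over all $\kappa$-regular meshes of size $h$, all $v$ satisfying \Hp, and all $\mu_0$ with a density supported in $[-1,1]^n$ and bounded by $A$. Let $\mathcal E^{\rm Cart}$ be the same supremum, for $A=\infty$ and the Cartesian grid with vertices $h\Z^n$. We write $\asymp$ for a two-sided estimate with constants independent of $\dt,h,A$.

\begin{theorem}\label{t-sharp}
There exist $h_0>0$ and $A_0<\infty$ such that the following holds for all $h\le h_0$, $\dt=1/N$ and $A\in[A_0,\infty]$.
\begin{itemize}
\item[(a)] In every dimension, $\mathcal E^{\rm Cart}\asymp\dt+\sigma$.
\item[(b)] If $n\ge3$, then $\mathcal E_A\asymp\dt+\sigma\sqrt{\log\min\{A,1/h\}}$.
\item[(c)] If $n=2$ and $0<\eps\le\frac12$, the estimate in {\rm(b)} holds whenever $\dt\ge h^{1-\eps}$. Here $h_0$ and the constants also depend on $\eps$.
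\end{itemize}
\end{theorem}

\begin{proof}
The upper bounds are given by Theorems \ref{t-main} and \ref{t-cart}. For the lower bounds, it suffices to estimate $W_1\le W_p$, and to give a separate example for each of the two terms.

\medskip\noindent\emph{Step 1: the term $\dt$.} Take the Cartesian grid, and let $\mu_0$ be uniform on $[0,q]^n$, where $q\in[\frac12,\frac23]$ is a multiple of $h$. Let $m(\mu):=\int x_1\,d\mu$ and $v[\mu]:=\max\{-1,\min\{1,m(\mu)\}\}\,e_1$. Then $m(\mu_t)=qe^t/2<1$, while \eqref{e-mean} gives $m(\mu_j^E)=q(1+\dt)^j/2$. Therefore
$$W_1(\mu_1,\mu_N^E)\ge\tfrac14\big(e-(1+1/N)^N\big)\ge c\dt.$$
If $\dt>\sqrt h$, then $\sigma\sqrt{\log(1/h)}\le h^{3/4}\sqrt{\log(1/h)}\le C\dt$, and there is nothing more to prove. From now on we assume $\dt\le\sqrt h$, so that $\tau\le\sqrt h$ is small.

\medskip\noindent\emph{Step 2: the term $\sigma$ on the Cartesian grid.} Let $\mu_0$ be uniform on one cell, and $v:=\frac h{2\tau}e_1$. At each step the chain moves by $he_1$ with probability $\theta/2$, and otherwise it does not move. Thus $S_N=hYe_1$, where $Y$ is a centered binomial variable with variance $V\ge N\theta/4=1/(4\tau)\ge1$. Since $\E Y^4\le3V^2+V\le4V^2$, H\"older's inequality gives
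$$\E|Y|\ge V^{3/2}(\E Y^4)^{-1/2}\ge\sqrt V/2.$$
Testing with the function $x\mapsto|x-X_0-v|$, we get $W_1(\mu_1,\mu_N^E)\ge\sigma/4-\sqrt n\,h\ge\sigma/8$. This proves (a).

\medskip\noindent\emph{Step 3: the mesh for {\rm(b)} and {\rm(c)}.} If $n\ge3$, set $\eps=\frac12$. Let $k$ be the largest integer with $8^k\le\min\{A,h^{-\eps}\}$. By the choice of $h_0$ and $A_0$, we may assume that $k\ge128$ is as large as we need. Set
$$\ell:=\big\lfloor(68k\tau)^{-1/2}\big\rfloor.$$
Since $1/\tau\ge8^k\ge68k4^k$, we have $\ell\ge2^k$. Moreover,
\begin{equation}\label{e-kl}
I=17k\ell^2\le\frac1{4\tau},\qquad c\,\sigma\sqrt k\le hk\ell\le\sigma\sqrt k\le\frac12.
\end{equation}
Extend the tilings of Proposition \ref{p-horn} periodically to $\R^2$. For $i\le0$ and $i>I$, let $\Pi_i$ be the tiling by unit squares. We use $\Pi_i$ to mesh the slab $\Sigma_i:=\{i\tau\le x_n<(i+1)\tau\}$, as follows.
\begin{itemize}
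\item If $n\ge3$, cut $\Sigma_i$ into $\lceil\tau/h\rceil$ layers of equal thickness. A cell is the product of a tile $hD$ with $D\in\Pi_i$, of a Cartesian cube of side $h$ in $\R^{n-3}$, and of the interval of values of $x_n$ in a layer.
\item If $n=2$, then $\tau=\dt\ge2^kh$. Set $m:=\lceil\tau/(2^kh)\rceil$ and $h':=\tau/(m2^k)\in(h/2,h]$. The cells of $\Sigma_i$ are the images of the tiles of $\Pi_i$ under $(y_1,y_2)\mapsto(hy_1,h'y_2)$ that lie in $\Sigma_i$. The slab contains exactly $m$ vertical periods.
\end{itemize}
In both cases the cells are boxes with sides in $[h/2,2h]$. We call \emph{planar position} of a point its first two coordinates, rescaled to the unit lattice and taken modulo the periods.

Consider the cells contained in $[-1,1]^n$ that lie in a slab $\Sigma_{i}$ with $-\frac1{4\tau}\le i\le0$ and whose planar position is in $\Omega_0$. Let $\mu_0$ be uniform on their union. The set $\Omega_0$ fills a fraction $2/(k2^k)$ of a period, and the periods are small by \eqref{e-kl}. Hence the density of $\mu_0$ is at most $Ck2^k\le8^k\le A$.

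\medskip\noindent\emph{Step 4: the error.} Take $v:=e_n$. The exact solution keeps the mean of $x_1$ constant. Consider now one step of the scheme, applied to a uniform point of a cell. If $\dt\ge h$, the point passes to the next slab with the same planar position. If $\dt<h$, this happens with probability $\theta$, independently of the planar position, and otherwise the point stays in the same cell. When the point enters $\Sigma_i$, its planar position is averaged with respect to $\Pi_i$.

The total number $J$ of slab changes is therefore binomial, with mean $N\theta=1/\tau$ and variance at most $1/\tau$, and it is independent of the averagings. By Chebyshev's inequality, $J\ge\frac1{2\tau}$ with probability at least $1-4\tau\ge\frac12$. On this event all of $\Pi_1,\dots,\Pi_I$ have been applied, by \eqref{e-kl}.

Measure $x_1/h$ from the left side of the initial period, which the point never leaves in the $x_1$ direction. This quantity is at most $\ell$ initially, and it is always nonnegative. By Proposition \ref{p-horn}, its final mean is at least $\frac3{128}k\ell$. Hence
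$$W_1(\mu_1,\mu_N^E)\ge\int x_1\,d(\mu_N^E-\mu_1)\ge h\Big(\frac3{128}k\ell-\ell\Big)\ge\frac{hk\ell}{64}\ge c\,\sigma\sqrt k.$$
Since $k\ge c\,\eps\log\min\{A,1/h\}$, this proves (b) and (c).
\end{proof}

\section{Application to the upwind scheme}\label{s-upwind}

Let $w$ be a vector field bounded by $M$ and $L$-Lipschitz, with flow $\Phi_t^w$. The solution of
$$\partial_tu=w\cdot\nabla u,\qquad u_{|t=0}=u_0,$$
is $u(t,x)=u_0(\Phi^w_t(x))$. Take a $\kappa$-regular mesh of convex polyhedra. As in \cite{DL}, the cells need not meet face to face. For two cells with interface $\Gamma$, let $\varphi(Q,Q'):=\int_\Gamma w\cdot\nu$, where $\nu$ is the unit normal pointing out of $Q$. Denote by $\varphi_\pm$ its positive and negative parts. The upwind scheme is
$$u_Q^0:=\frac1{|Q|}\int_Qu_0\,dx,\qquad u_Q^{j+1}:=u_Q^j+\frac\dt{|Q|}\sum_{Q'\ne Q}\varphi_+(Q,Q')\,(u^j_{Q'}-u_Q^j).$$
We assume $\dt\le h$ and the CFL condition $\dt\sum_{Q'}\varphi_+(Q,Q')\le|Q|$.

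\begin{theorem}\label{t-upwind}
\begin{itemize}
\item[(a)] If $u_0$ is Lipschitz, then for all $j\le N$, all cells $Q$ and all $x\in Q$,
$$|u_Q^j-u(t_j,x)|\le C\operatorname{Lip}(u_0)\sqrt{h\log(1/h)}.$$
\item[(b)] Let $n\ge3$, $T=1$, $w=e_n$ and $u_0(x)=\sin x_1$. For every sufficiently small $h$, there exist a mesh of boxes with sides $h$ or $2h$ and a cell $Q$ such that, for all $\dt=1/N\le h$ and $x\in Q$,
$$u_Q^N-u(1,x)\ge c\sqrt{h\log(1/h)}.$$
\end{itemize}
\end{theorem}

\begin{proof}
Let $P(Q,Q'):=\dt\,\varphi_+(Q,Q')/|Q|$ for $Q'\ne Q$, and choose $P(Q,Q)$ so that the rows sum to one. Then $u_Q^j=\E[u^0_{Q_j}\mid Q_0=Q]$. Here $\theta=\dt/h$ and $\sigma=\sqrt h$.

Letting $r\to0$ in \eqref{e-reg}, we see that $\partial Q$ has area at most $C|Q|/h$. Thus $1-P(Q,Q)\le C\theta$. Since $\varphi_+(Q,Q')=\varphi_-(Q',Q)$,
\begin{equation}\label{e-col}
\sum_Q|Q|P(Q,Q')=|Q'|-\dt\int_{Q'}\nabla\cdot w\,dx=(1+O(\dt))|Q'|.
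\end{equation}
Let $y(Q,Q')$ be the barycenter of the interface, set $y(Q,Q):=c_Q$, and define
$$m_Q^\pm:=\frac\dt{|Q|}\sum_{Q'\ne Q}\varphi_\pm(Q,Q')\big(y(Q,Q')-c_Q\big)=O(\dt).$$
The interfaces are flat. Replacing $w$ by $w(c_Q)$ and using the divergence theorem, we get
$$m_Q^+-m_Q^-=\frac\dt{|Q|}\int_{\partial Q}(x-c_Q)\,w(c_Q)\cdot\nu+O(h\dt)=\dt\,w(c_Q)+O(h\dt).$$
We apply Section \ref{s-chains} with $v_j:=w$ and
$$x_Q:=c_Q+m_Q^-,\qquad a(Q,Q'):=y(Q,Q')-x_Q-\dt\,w(x_Q),\qquad b(Q,Q'):=y(Q,Q')-x_{Q'}.$$
Condition (A1) is clear. The sum in (A2) equals $m_Q^+-m_Q^--\dt\,w(x_Q)=O(h\dt)$. By \eqref{e-col},
$$\sum_Q|Q|P(Q,Q')b(Q,Q')=m^-_{Q'}\Big(|Q'|-\sum_Q|Q|P(Q,Q')\Big)=O(h\dt)|Q'|,$$
so that (A3) holds too. Propositions \ref{p-stab} and \ref{p-fluct}(iii), with $v[\mu]\equiv w$, $\mu_0=\delta_x$ and $p=1$, give $\E|X_j-\Phi^w_{t_j}(x)|\le C\sqrt{h\log(1/h)}$. This proves (a).

For (b), take the mesh of Step 3 in the proof of Theorem \ref{t-sharp}, with $A=\infty$ and $\tau=h$. Each slab is a single layer of thickness $h$. Hence $P(Q,Q')=|(Q+\dt\,e_n)\cap Q'|/|Q|$, that is, the chain is the one of the Eulerian scheme with velocity $e_n$. Start it from $Q=[0,h)^n$. It stays in the region $0\le x_1\le hk\ell\le\frac12$, where $\sin x_1\ge x_1/2$. By Step 4, $u_Q^N\ge\frac3{256}hk\ell\ge c\sqrt{h\log(1/h)}$. On the other hand, $u(1,x)=\sin x_1\le h$ on $Q$.
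\end{proof}

\section{Lipschitz vs one-sided Lipschitz velocities}\label{s-osl}

On Cartesian grids, the upwind scheme has order $1/2$ even if the velocity is only bounded and one-sided Lipschitz \cite{DLV1}. We end by showing that Theorem \ref{t-main} has no such extension: on a regular mesh, the Eulerian scheme may then fail to converge.

Let $n=2$ and $v(x):=(0,-\operatorname{sign}x_2)$, which satisfies $(v(x)-v(y))\cdot(x-y)\le0$. Its characteristics, in the sense of Filippov, keep $x_1$ constant. Set $\zeta:=x_1-|x_2|$, and take the regular mesh of parallelograms
$$\{ih\le\zeta<(i+1)h,\ \ mh\le x_2<(m+1)h\},\qquad i,m\in\Z.$$
Let $\dt=h/2$, and let $\mu_0$ be uniform on a cell with $m=0$. The numerical solution then stays in the rows $m=0$ and $m=-1$.

In each cell of these rows, $\zeta$ and $|x_2|$ are independent and uniform. The translation lowers the mean of $|x_2|$ from $h/2$ to $h/4$ and leaves $x_1$ unchanged, so it raises the mean of $\zeta$ by $h/4$. The averaging preserves the mean of $\zeta$, for the same reason as in \eqref{e-mean}, and brings the mean of $|x_2|$ back to $h/2$. Thus the mean of $x_1$ increases by $h/4=\dt/2$ at each step, and $W_1(\mu_{t_j},\mu_j^E)\ge t_j/2$ for every $h$.

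\end{document}
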